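\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\def\proof{\noindent{\underline{Proof}}. }
\def\qed{\hfill\rule{6pt}{6pt}\medskip}
\def\h{\mathfrak h}
\def\O{\mathcal O}
\def\R{\mathcal R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\C{\mathbb C}

\begin{document}

\centerline{\Large Dual difference equations for open and closed}
\smallskip
\centerline{\Large Toda chains of arbitrary type.}
\medskip
\centerline{Claude. Autonomous unpublished manuscript}

\begin{abstract}
The Whittaker functions of $SL(N)$ obey difference equations in their spectral
parameters, and explicit equations of this kind are known for the small weights
of any finite root system. We obtain them for every dominant weight of every
symmetrizable Kac--Moody algebra. The shifts which occur are exactly the weights
of the corresponding irreducible module, and the coefficients are explicit sums
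over paths. This gives complete systems of dual equations for all the
exceptional groups. For the non-stationary closed Toda chain with any number of
particles, we show that the dual operators are sums over subsets of $\Z$, with
completely factorized coefficients.
\end{abstract}

\section{Introduction.}

A wave function of the Toda chain depends on positions and on spectral
parameters, and it solves an eigenvalue problem in each set of variables.
Babelon \cite{Ba} proved from Mellin--Barnes integrals that the $SL(N)$ Whittaker
functions diagonalize difference operators in the spectral parameters. The
eigenvalues are the exponentials of the fundamental weights. The companion
formulae for the momenta were proved by Sklyanin \cite{Sk} and Kozlowski \cite{Ko}.

For other root systems, the most general explicit result known to us is due to
van Diejen and Emsiz \cite{DE}. It applies to the dominant weights $\omega$ which
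are small, meaning that $(\omega,\alpha^\vee)\le2$ for all roots. This covers all
fundamental weights of the classical series, but only $5,4,2,2,1$ of those of
$E_6,E_7,E_8,F_4,G_2$. Chains with boundary terms are treated in \cite{DE2,BDK}.
In finite type, the existence of dual operators for all dominant weights can be
extracted from the description of the Toda algebra as a spherical affine
nil-Hecke algebra \cite{BF,Gi}; see also \cite{GMP}. For the closed chain, which
is of affine type, related identities were proposed as blow-up relations with a
surface defect \cite{Ne,JN}. They were proved for $\widehat{sl}(2)$ by Bershtein,
Feigin and Trufanov \cite{BFT}.

In this paper we remove the restrictions on the weight and on the root system.
Theorem \ref{thm1} gives the dual operator in closed form for every
symmetrizable Kac--Moody algebra, and determines its support. Theorem \ref{thm2}
gives its Weyl symmetry, hence the dual equations of the Whittaker functions for
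all dominant weights. Theorem \ref{thm3} is the analogue of Babelon's formula
for the closed chain with $N$ particles. Convergence is treated in the Appendix.

Several ideas come from earlier work. Tensor products were used to shift the
parameters of Whittaker functions by Chervov \cite{Ch}. Feigin, Feigin, Jimbo,
Miwa and Mukhin \cite{FFJMM} decomposed the tensor product of a highest weight
vector and a Whittaker vector for quantum groups, and the two operators of
Section \ref{gen} are modelled on the Casimirs of such a product. Path expansions
of Whittaker vectors are due to Di Francesco, Kedem and Turmunkh \cite{DKT}. The
regularity condition of Section \ref{weyl} is a rank one form of the residue
conditions of \cite{GKV}.

\section{Toda chains and their series solutions.}

Let $\h$ be the complexification of a finite dimensional real vector space with
a non-degenerate symmetric form. Put $\epsilon(\mu)=\frac12(\mu,\mu)$ and
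$\alpha^\vee=\alpha/\epsilon(\alpha)$. Fix linearly independent real vectors
$\alpha_1,\dots,\alpha_r$ such that
$$
g_i=\epsilon(\alpha_i)>0,\qquad (\alpha_j,\alpha_i^\vee)\in\Z_{\le0}\quad(i\ne j).
$$
These are the simple roots of a symmetrizable Kac--Moody algebra \cite{Kac}, with
Chevalley generators $E_i,F_i$ and Weyl group $W$. Let $Q_+=\sum_i\N\alpha_i$,
where $0\in\N$. We write $|\beta|$ for the height of $\beta\in Q_+$, and
$\nu\le\omega$ if $\omega-\nu\in Q_+$. We call $\omega$ \emph{dominant} if all the
$(\omega,\alpha_i^\vee)$ are in $\N$. For a real root $\alpha$ we put
$z_\alpha=(\lambda,\alpha^\vee)$. Finally $(z)_m=\Gamma(z+m)/\Gamma(z)$ for $m\in\Z$.

With $e^\mu=e^{(\mu,q)}$, $q\in\h$, the Toda Hamiltonian is
$$
H=\tfrac12\Delta-\sum_i g_ie^{-\alpha_i},\qquad
\tfrac12\Delta\, e^\mu=\epsilon(\mu)e^\mu .
$$
Any other non-zero couplings are reached by translating $q$. Finite root systems
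give the open chains, and affine ones give the non-stationary closed chains \cite{Et}.

Take $\lambda\in\h$ generic, that is, outside countably many hyperplanes, and put
$$
d_\lambda(\beta)=\epsilon(\lambda-\beta)-\epsilon(\lambda)=\epsilon(\beta)-(\lambda,\beta).
$$
The series
$$
\Phi_\lambda=\sum_{\beta\in Q_+}J_\beta(\lambda)e^{\lambda-\beta},\qquad J_0=1,
$$
solves $H\Phi_\lambda=\epsilon(\lambda)\Phi_\lambda$ if and only if
$d_\lambda(\beta)J_\beta=\sum_ig_iJ_{\beta-\alpha_i}$. For a word
$I=(i_1,\dots,i_n)$ let $\alpha_I=\alpha_{i_1}+\dots+\alpha_{i_n}$. The recursion
is solved by
\begin{equation}
J_\beta(\lambda)=\sum_{\alpha_I=\beta}j_I(\lambda),\qquad
j_I(\lambda)=\prod_{k=1}^n\frac{g_{i_k}}{d_\lambda(\alpha_{i_1}+\dots+\alpha_{i_k})}.
\label{jI}
\end{equation}

Fix $\omega\in\h$. By triangularity, every formal series in the
$e^{\lambda+\nu}$, $\nu\le\omega$, has a unique expansion in the
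$\Phi_{\lambda+\nu}$. The numbers $\epsilon(\lambda+\nu)$ are distinct, so an
eigenseries of $H$ with eigenvalue $\epsilon(\lambda+\nu)$ is a multiple of
$\Phi_{\lambda+\nu}$. We may therefore define the \emph{dual operator} $X^\omega$ by
\begin{equation}
e^\omega\Phi_\lambda=\sum_{\nu\le\omega}c_{\omega,\nu}(\lambda)\Phi_{\lambda+\nu},
\qquad X^\omega=\sum_{\nu\le\omega}c_{\omega,\nu}(\lambda)T_\nu,
\label{dual}
\end{equation}
where $T_\nu$ is the shift $\lambda\to\lambda+\nu$. The problem is to compute the
coefficients and to find which of them vanish.

Uniqueness of the expansion gives $X^\omega X^{\omega'}=X^{\omega+\omega'}$, so
the dual operators commute. The same coefficients also describe the momenta:
applying $H$ to eq.(\ref{dual}) gives
\begin{equation}
e^\omega\partial_\omega\Phi_\lambda=\sum_\nu
\big[(\lambda,\nu)+\epsilon(\nu)-\epsilon(\omega)\big]c_{\omega,\nu}(\lambda)\Phi_{\lambda+\nu}.
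\label{mom}
\end{equation}
Finally, $H$ is symmetric for the pairing given by the constant term of a
product. Hence the constant term of $\Phi_{\lambda+\mu}\Phi_{-\lambda-\nu}$ is
$\delta_{\mu\nu}$, and
\begin{equation}
c_{\omega,\nu}(\lambda)=\sum_{\beta+\gamma=\omega-\nu}J_\beta(\lambda)J_\gamma(-\lambda-\nu).
\label{ct}
\end{equation}
This expression is useful for estimates, but it hides all the cancellations.

\section{Computation of $X^\omega$.}

Let $L(\omega)$ be the irreducible module with highest weight $\omega$ and highest
vector $v$. Its contravariant form is fixed by $\langle v,v\rangle=1$ and
$\langle F_ix,x'\rangle=\langle x,E_ix'\rangle$. Write $F_I=F_{i_1}\cdots F_{i_n}$.

\begin{theorem}\label{thm1}
For every symmetrizable Kac--Moody algebra and every $\omega\in\h$,
\begin{equation}
c_{\omega,\nu}(\lambda)=\sum_{\alpha_I=\alpha_K=\omega-\nu}
\langle F_Iv,F_Kv\rangle\; j_I(\lambda)\,j_K(-\lambda-\nu).
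\label{path}
\end{equation}
If $\omega$ is dominant, the numbers $\langle F_Iv,F_Kv\rangle$ are in $\N$, and
$c_{\omega,\nu}\ne0$ if and only if $\nu$ is a weight of $L(\omega)$.
\end{theorem}

We first look at what the formula says in two examples.

\subsection{The case $sl(2)$.}

Let $z=(\lambda,\alpha^\vee)$ and $m=(\omega,\alpha^\vee)$. There is one word of
each length, and
$$
c_{\omega,\omega-n\alpha}=\binom mn\frac1{(1-z)_n\,(1+z+m-2n)_n}.
$$
The sum in eq.(\ref{dual}) terminates exactly when $m\in\N$. The same expression
holds along each simple root in any rank. So, in finite type, $X^\omega$ is a
finite sum if and only if $\omega$ is dominant.

\subsection{The case $G_2$.}

Take $g_1=1$, $g_2=3$, $x=z_{\alpha_1}$ and $y=z_{\alpha_2}$. The fundamental
weight $\omega=3\alpha_1+2\alpha_2$ is not small, and $L(\omega)$ is the adjoint
module. We have $c_{\omega,\omega}=1$. For $\nu=2\alpha_1+\alpha_2$ only the word
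$(1,2)$ contributes, and $\langle F_1F_2v,F_1F_2v\rangle=3$. For $\nu=0$ the words
are $(2,1,1,1,2)$ and $(1,2,1,1,2)$, with Gram matrix
$\left(\begin{smallmatrix}72&36\\36&24\end{smallmatrix}\right)$. We get
\begin{align*}
c_{\omega,2\alpha_1+\alpha_2}&=\frac{27}{(1-x)(2+x)(1-x-3y)(2+x+3y)},\\
c_{\omega,0}&=\frac{8\,(7-x^2-3xy-3y^2)}{\prod_{\alpha>0}(1-z_\alpha^2)}.
\end{align*}
The other ten coefficients follow from the symmetry eq.(\ref{cov}) below.

\subsection{General case.}\label{gen}

Consider formal sums of terms $xe^\xi$, with $\xi\le\lambda$ and $x$ in a weight
space $L(\omega)_\mu$. Let $D_1$ and $D_2$ multiply such a term by $\epsilon(\xi)$
and by $\epsilon(\xi+\mu)$. Put
$$
U=\sum_ig_ie^{-\alpha_i},\qquad E=\sum_ig_ie^{-\alpha_i}E_i,\qquad F=\sum_ig_iF_i,
$$
$$
H_1=D_1-U+E,\qquad H_2=D_2-U+F .
$$
The commutators $[D_1,D_2]$, $[D_1,F]$, $[E,D_2]$, $[U,E]$ and $[U,F]$ vanish, so
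$$
[H_1,H_2]=[D_2-D_1,U]+[E,F].
$$
On a term of weight $\mu$, the first summand is
$-\sum_ig_i(\mu,\alpha_i)e^{-\alpha_i}$ and the second is
$\sum_ig_i^2(\mu,\alpha_i^\vee)e^{-\alpha_i}$. They cancel, so $H_1$ and $H_2$ commute.

For $x\in\prod_\mu L(\omega)_\mu$, the unique solution of
$H_1\Phi=\epsilon(\lambda)\Phi$ with leading term $xe^\lambda$ is
\begin{equation}
\Phi[x]=\sum_Ij_I(\lambda)\,(1-E_{i_n})\cdots(1-E_{i_1})\,x\;e^{\lambda-\alpha_I}.
\label{Phix}
\end{equation}
In particular $\Phi[v]=v\Phi_\lambda$. Since $H_2$ commutes with $H_1$, comparing
leading terms gives
$$
H_2\Phi[x]=\Phi[Mx],\qquad M=\epsilon(\lambda+\mu)+F\quad\hbox{on }L(\omega)_\mu .
$$
The operator $M$ is triangular, with different diagonal values on different
weight spaces. So we can write
$$
v=\sum_{\nu\le\omega}x^\nu,\qquad Mx^\nu=\epsilon(\lambda+\nu)x^\nu,\qquad
x^\nu\in\prod_{\mu\le\nu}L(\omega)_\mu .
$$

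We need the component of weight $\nu$ of $x^\nu$. Define a map $\pi_\nu$ into
$L(\omega)_\nu$ as follows. On $L(\omega)_{\nu+\gamma}$, $\gamma\in Q_+$, it is
$$
\Pi_\gamma=(-1)^{|\gamma|}\sum_{\alpha_K=\gamma}j_K(-\lambda-\nu)F_K,
$$
and on the other weight spaces it is zero. We have
$d_{-\lambda-\nu}(\gamma)=\epsilon(\lambda+\nu+\gamma)-\epsilon(\lambda+\nu)$.
Separating the last letter of $K$ gives
$$
d_{-\lambda-\nu}(\gamma)\Pi_\gamma+\sum_ig_i\Pi_{\gamma-\alpha_i}F_i=0,
$$
which says that $\pi_\nu M=\epsilon(\lambda+\nu)\pi_\nu$. Hence $\pi_\nu$ kills
$x^{\nu'}$ for $\nu'\ne\nu$, and the component we want is
$\pi_\nu x^\nu=\pi_\nu v=\Pi_{\omega-\nu}v$.

Now put $\varphi_\nu=e^\omega\langle v,\Phi[x^\nu]\rangle$. The image of $F$ is
orthogonal to $v$, so the equation
$H_2\Phi[x^\nu]=\epsilon(\lambda+\nu)\Phi[x^\nu]$ gives
$H\varphi_\nu=\epsilon(\lambda+\nu)\varphi_\nu$. Thus $\varphi_\nu$ is a multiple of
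$\Phi_{\lambda+\nu}$. Since $\sum_\nu\varphi_\nu=e^\omega\Phi_\lambda$, the multiple
is $c_{\omega,\nu}$. It is also the coefficient of $e^{\lambda+\nu}$ in
$\varphi_\nu$, which comes from the words with $\alpha_I=\omega-\nu$ in
eq.(\ref{Phix}). To reach the weight $\omega$ we must start from the top
component of $x^\nu$ and take $-E_{i_k}$ in every factor. Therefore
$$
c_{\omega,\nu}=(-1)^{|\omega-\nu|}\sum_{\alpha_I=\omega-\nu}j_I(\lambda)
\langle F_Iv,\Pi_{\omega-\nu}v\rangle ,
$$
which is eq.(\ref{path}). In particular $c_{\omega,\nu}=0$ when $\nu$ is not a weight.

Let $\omega$ be dominant. By the categorification theorem of Kang and Kashiwara
\cite{KK}, $L(\omega)$ has a weight basis containing $v$ in which the $E_i$ and
$F_i$ have entries in $\N$. It consists of the indecomposable projective modules
of the cyclotomic quiver Hecke algebras. So $\langle F_Iv,F_Kv\rangle\in\N$. If
$\nu$ is a weight, one of these numbers is positive, because the form is
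non-degenerate and the $F_Iv$ span $L(\omega)_\nu$. When all the
$(\lambda,\alpha_i)$ are large and positive, $j_I(\lambda)$ has the sign
$(-1)^{|\omega-\nu|}$ and $j_K(-\lambda-\nu)>0$. No cancellation can occur, and
$c_{\omega,\nu}\ne0$. This proves Theorem \ref{thm1}.

\section{Weyl symmetry and Whittaker functions.}\label{weyl}

From now on $\omega$ is dominant. Fix $i$, and write $z=z_{\alpha_i}$ and $s$ for
the reflection in $\alpha_i$. Let $\O$ be the ring of rational functions on $\h$
whose denominator has no factor $z-k$, $k\in\Z$. Let $\O^s$ be its $s$-invariant
part. Consider finite sums $\sum a_\nu(\lambda)T_\nu$ with rational coefficients
and $(\nu,\alpha_i^\vee)\in\Z$. We denote by $\R_i$ the algebra of those which
satisfy $a_{s\nu}(s\lambda)=a_\nu(\lambda)$ and map $\O^s$ into itself. It contains
$\O^s$, the shifts $T_\mu$ with $(\mu,\alpha_i)=0$, and
$$
B=z^{-1}\big(T_{\alpha_i/2}-T_{-\alpha_i/2}\big).
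$$
The last point holds because an $s$-odd element of $\O$ is divisible by $z$.

We call $X=\sum_{\nu\le\omega}c_\nu T_\nu$ \emph{admissible} if, for every $i$ and
every line $\nu+\Z\alpha_i$, the part of $\Gamma(z)X\Gamma(z)^{-1}$ with shifts in
that line belongs to $\R_i$. The coefficients of $\Gamma(z)X\Gamma(z)^{-1}$ are
$c_\nu/(z)_m$, with $m=(\nu,\alpha_i^\vee)$, and $(-z)_{-m}=(-1)^m/(z+1)_m$. By
induction on the length of $u\in W$, an admissible operator thus satisfies
\begin{equation}
c_{u\nu}(u\lambda)=c_\nu(\lambda)\prod_{\alpha>0,\ u\alpha<0}
\frac{(-1)^{m_\alpha}}{(z_\alpha)_{m_\alpha}(z_\alpha+1)_{m_\alpha}},
\qquad m_\alpha=(\nu,\alpha^\vee).
\label{cov}
\end{equation}

In finite type, the Weyl invariant (class one) Whittaker function is, up to
normalization,
$$
w(\lambda,q)=\sum_{u\in W}\Gamma_+(u\lambda)\Phi_{u\lambda},\qquad
\Gamma_+(\lambda)=\prod_{\alpha>0}\Gamma(z_\alpha).
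$$
The series converge for generic $\lambda$, and $w$ extends to an entire function
of $\lambda$ \cite{Ha,BO}.

\begin{theorem}\label{thm2}
Let $\omega$ be dominant.

(a) $X^\omega$ is admissible. In particular its coefficients satisfy eq.(\ref{cov}).

(b) Each polar hyperplane of $c_{\omega,\nu}$ is either $z_\alpha=k$, with $\alpha$
a real root and $k\in\Z$, or has a normal $\beta\in Q_+$ with $(\beta,\beta)\le0$.

(c) In finite type, put
$A_{\omega,\nu}=c_{\omega,\nu}/\prod_{\alpha>0}(z_\alpha)_{(\nu,\alpha^\vee)}$. Then
$A_{\omega,u\nu}(u\lambda)=A_{\omega,\nu}(\lambda)$ for $u\in W$, and
\begin{equation}
\sum_{\nu}A_{\omega,\nu}(\lambda)\,w(\lambda+\nu,q)=e^{(\omega,q)}\,w(\lambda,q),
\label{whit}
\end{equation}
where $\nu$ runs over the weights of $L(\omega)$.
\end{theorem}

\proof (a) We expand in the Bessel series
$$
\psi_\lambda=\sum_{n\ge0}\frac{(-1)^n\Gamma(z-n)}{n!}\,e^{\lambda-n\alpha_i},
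$$
which has the eigenvalue $\epsilon=\epsilon(\lambda)$ for
$\frac12\Delta-g_ie^{-\alpha_i}$. Comparing coefficients gives
$e^{\alpha_i/2}\psi=B\psi$. Hence, whenever $m=(\mu,\alpha_i^\vee)\in\N$,
$$
e^\mu\psi=B_\mu\psi,\qquad B_\mu=T_{\mu-m\alpha_i/2}\,B^m\in\R_i .
$$
The shifts of $B_\mu$ lie in $\mu-\N\alpha_i$. The key point is that this applies
both to $\mu=\omega$ and to $\mu=-\alpha_j$, $j\ne i$. In particular
$$
H\psi=\Big(\epsilon-\sum_{j\ne i}g_jB_{-\alpha_j}\Big)\psi .
$$

For $\gamma\in\sum_{j\ne i}\N\alpha_j$ we construct $\Omega_\gamma\in\R_i$, with
shifts in $-\gamma-\N\alpha_i$, such that
$$
\Omega_0=1,\qquad
[\Omega_\gamma,\epsilon]=\sum_{j\ne i}g_j\,\Omega_{\gamma-\alpha_j}B_{-\alpha_j}.
$$
By induction, the right-hand side is an element $\sum_\beta a_\beta T_{-\beta}$ of
$\R_i$. We must take
$\Omega_\gamma=\sum_\beta d_\lambda(\beta)^{-1}a_\beta T_{-\beta}$. The
$d_\lambda(\beta)$ are permuted by $s$. They are units of $\O$, because $\beta$ is
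not proportional to $\alpha_i$. Moreover
$\sum_\beta d_\lambda(\beta)^ka_\beta T_{-\beta}$ is an iterated commutator with
$\epsilon\in\O^s$, so it lies in $\R_i$ for all $k\ge0$. By Proposition
\ref{alg}(a) in the Appendix, $\Omega_\gamma\in\R_i$.

Let $\Omega=\sum_\gamma\Omega_\gamma$. Operators in $\lambda$ commute with operators
in $q$, so $H\Omega\psi=\Omega H\psi=\epsilon\,\Omega\psi$. Looking at the leading
term, we get $\Omega\psi=\Gamma(z)\Phi$. Next,
$e^\omega\Omega\psi=\Omega B_\omega\psi$, and uniqueness in eq.(\ref{dual}) gives
$$
\Gamma(z)X^\omega\Gamma(z)^{-1}=\Omega B_\omega\Omega^{-1}.
$$
Expand $\Omega^{-1}=\sum_n(1-\Omega)^n$. The part with shifts in a given line is a
finite sum of products of $B_\omega$ and of the $\Omega_\gamma$, so it is in $\R_i$.

(b) By eq.(\ref{path}), a polar hyperplane is $d_\lambda(\beta)=0$ or
$d_{-\lambda-\nu}(\beta)=0$, with $\beta\in Q_+$. If $\beta$ is proportional to a
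real root $\alpha$, it is an integer multiple of it, and the hyperplane is
$z_\alpha=k$, $k\in\Z$. Suppose that it is not. By eq.(\ref{cov}),
$c_{\omega,u\nu}$ has a polar hyperplane with normal $u\beta$, so $u\beta\in\pm Q_+$
for all $u$. A simple reflection changes a single coordinate and $u\beta$ is never
proportional to a simple root. So the sign is always $+$. An element $\beta'$ of
least height in $W\beta$ has $(\beta',\alpha_j)\le0$ for all $j$. Hence
$(\beta,\beta)=(\beta',\beta')\le0$.

(c) The reflection $s$ permutes the positive roots other than $\alpha_i$, so the
symmetry of $A$ follows from (a). Eq.(\ref{dual}) can be written
$$
\sum_\nu A_{\omega,\nu}(\lambda)\,\Gamma_+(\lambda+\nu)\Phi_{\lambda+\nu}
=e^\omega\,\Gamma_+(\lambda)\Phi_\lambda ,
$$
and the sum is finite. Replace $\lambda,\nu$ by $u\lambda,u\nu$ and sum over $u$.
\qed

In the same way, eq.(\ref{mom}) holds with $\Phi$ and $c$ replaced by $w$ and $A$.
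From $c_{\omega,\omega}=1$ and the symmetry, we get for $\nu\in W\omega$
$$
A_{\omega,\nu}=\prod_{\alpha:\ (\nu,\alpha^\vee)>0}\frac1{(z_\alpha)_{(\nu,\alpha^\vee)}} .
$$
For the $k$-th fundamental weight of $gl(N)$ there are no other weights. They are
labelled by the subsets $S\subset\{1,\dots,N\}$ with $k$ elements, and
$A=\prod_{a\in S,\,b\notin S}(\lambda_a-\lambda_b)^{-1}$. After a change of
normalization and of the order of the particles, eq.(\ref{whit}) is then the
equation of \cite{Ba}.

\section{The closed Toda chain.}

Let $N\ge2$ and let $\h$ have the basis
$\varepsilon_1,\dots,\varepsilon_N,\delta,\Lambda$. The non-zero scalar products are
$(\varepsilon_a,\varepsilon_a)=(\delta,\Lambda)=1$. Define $\varepsilon_a$ for all
$a\in\Z$ by $\varepsilon_{a+N}=\varepsilon_a-\delta$. The simple roots are
$\alpha_a=\varepsilon_a-\varepsilon_{a+1}$, with $a$ taken modulo $N$. Put
$\lambda_a=(\lambda,\varepsilon_a)$ and $\kappa=(\lambda,\delta)$, so that
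$\lambda_{a+N}=\lambda_a-\kappa$. In the coordinates $q_a=(q,\varepsilon_a)$ and
$t=(q,\delta)$, the Hamiltonian acts on $\Phi_\lambda$ as
$$
H=\kappa\,\partial_t+\sum_{a=1}^N\Big(\tfrac12\partial_{q_a}^2-e^{q_{a+1}-q_a}\Big),
\qquad q_{N+1}=q_1-t .
$$
The fundamental weights are $\Lambda_k=\Lambda+\varepsilon_1+\dots+\varepsilon_k$,
$0\le k<N$. Their dual operators send $\kappa$ to $\kappa+1$.

Let $\mathcal S_k$ be the set of subsets $S\subset\Z$ obtained from $\Z_{\le k}$ by
removing finitely many elements and adding the same number. Elements of $S$ are
called particles, and the other integers holes. Put
$$
\nu(S)=\Lambda+\sum_{a\in S,\ a>0}\varepsilon_a-\sum_{a\notin S,\ a\le0}\varepsilon_a,
$$
$$
y_a=\lambda_a+\#\{a'\in S:\ a'>a,\ a'\equiv a\bmod N\}.
$$
A \emph{hook} of $S$ is a pair $b<a$ with $b\notin S$ and $a\in S$. Moving a particle
one step to the right creates one hook and subtracts a simple root from $\nu(S)$.
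Hence $\nu(S)\le\Lambda_k$, and each weight comes from finitely many $S$.

\begin{theorem}\label{thm3}
For all $N\ge2$ and $0\le k<N$,
\begin{equation}
e^{\Lambda_k}\Phi_\lambda=\sum_{S\in\mathcal S_k}\
\prod_{\substack{b<a\\ b\notin S,\ a\in S}}\frac1{(y_b-y_a)(1+y_a-y_b)}\ \Phi_{\lambda+\nu(S)} .
\label{hook}
\end{equation}
\end{theorem}

The terms with $\Z_{\le0}\subset S\subset\Z_{\le N}$ form the dual operator of the
open chain.

\subsection{The case $N=2$.}

Take $k=0$, $\nu=\Lambda-\delta$ and $z=\lambda_1-\lambda_2$. There are two subsets,
obtained by moving a particle from $0$ to $2$ or from $-1$ to $1$. They contribute
$$
\frac{-1}{\kappa(\kappa+1)}\Big[\frac1{z(1-z)}-\frac1{z(1+z)}\Big]
=\frac{-2}{\kappa(\kappa+1)(1-z^2)} .
$$
In eq.(\ref{path}) only the word $(1,0)$ appears, with
$\langle F_1F_0v,F_1F_0v\rangle=2$, and it gives the same value. So the two
formulae agree after summation, but not term by term.

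\subsection{General case.}

Let $\widetilde X$ be the difference operator on the right of eq.(\ref{hook}). We
show that it is admissible, and then that this forces $\widetilde X=X^{\Lambda_k}$.

\medskip
\emph{Admissibility.} Fix $i$, and call \emph{blocks} the disjoint pairs
$\{p,p+1\}$ with $p\equiv i\bmod N$. Say that two subsets are equivalent if they
agree outside the blocks and have the same number of particles in each block. Fix
a class, and let $p_1>\dots>p_n$ label the blocks with exactly one particle. A
member $S$ of the class is given by signs $\sigma_1,\dots,\sigma_n$, where
$\sigma_l=1$ if the particle is at $p_l$ and $\sigma_l=-1$ if it is at $p_l+1$. We have
$$
\nu(S)=\mu+\tfrac12(\sigma_1+\dots+\sigma_n)\alpha_i,\qquad(\mu,\alpha_i)=0,
$$
with $\mu$ independent of $\sigma$. Indeed $(\nu(S),\alpha_i)=\sum_l\sigma_l$ is true
for $\Z_{\le0}$, and stays true when a particle is added or removed.

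Each class has a member with $(\nu(S),\alpha_i)\ge0$. A line $\nu+\Z\alpha_i$ has only
finitely many such weights below $\Lambda_k$, so it carries finitely many classes.
It is therefore enough to prove that each class contributes an element of $\R_i$ to
$\Gamma(z)\widetilde X\Gamma(z)^{-1}$.

Put $x_l=z+\sigma_1+\dots+\sigma_l$, so that $x_0=z$. For a block $\{p,p+1\}$ we have
$y_p-y_{p+1}=x_l$, where $l$ is the number of the $p_j$ which exceed $p$. The sum
$y_p+y_{p+1}$ is $s$-invariant and independent of $\sigma$. So is $y_a$ for $a$
outside the blocks.

Conjugation multiplies the term of $S$ by $\prod_l\Gamma(x_{l-1})/\Gamma(x_l)$. If
$\sigma_l=1$, the $l$-th factor is $1/x_{l-1}$. If $\sigma_l=-1$, it is $x_{l-1}-1$,
but then the block is itself a hook and contributes $1/(x_{l-1}(1-x_{l-1}))$. In
both cases the result is $\sigma_l/x_{l-1}$. So the class contributes
$$
\sum_\sigma G_\sigma^{-1}X_\sigma,\qquad
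X_\sigma=\prod_{l=1}^n\frac{\sigma_l}{x_{l-1}}\ T_{\nu(S)},
$$
where $G_\sigma$ is the product of $(y_b-y_a)(1+y_a-y_b)$ over the hooks which are
not blocks. For these hooks $\varepsilon_b-\varepsilon_a$ is not proportional to
$\alpha_i$, so $G_\sigma$ is a unit of $\O$.

We claim that $G_\sigma$ is a polynomial in $x_0^2,\dots,x_n^2$, with coefficients
in $\O^s$ which do not depend on $\sigma$. Blocks are intervals, so their order
with respect to the other sites does not depend on $\sigma$. An empty or full block
enters symmetrically in $y_p,y_{p+1}$, hence through $y_p+y_{p+1}$ and one $x_l^2$.
The block $p_l$ enters through the $y$ of its particle and the $y$ of its hole.
Their sum is fixed, and their difference is
$$
\sigma_lx_{l-1}=\tfrac12\,(x_l^2-x_{l-1}^2-1).
$$
This proves the claim, and shows that $G_\sigma(s\lambda)=G_{-\sigma}(\lambda)$. Now
for any monomial,
$$
\sum_\sigma x_0^{2j_0}\cdots x_n^{2j_n}X_\sigma
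=z^{2j_0}Bz^{2j_1}B\cdots Bz^{2j_n}\,T_\mu\in\R_i .
$$
Thus $\sum_\sigma G_\sigma^jX_\sigma\in\R_i$ for all $j\ge0$, and Proposition
\ref{alg}(a) gives $\sum_\sigma G_\sigma^{-1}X_\sigma\in\R_i$.

\medskip
\emph{Uniqueness.} The operator $X^{\Lambda_k}-\widetilde X=\sum b_\nu T_\nu$ is
admissible, and $b_{\Lambda_k}=0$. Suppose that it is not zero, and choose $\nu$ with
$b_\nu\ne0$ and $|\Lambda_k-\nu|$ minimal. By Theorem \ref{thm2}(b) and
eq.(\ref{hook}), the poles of $b_\nu$ lie on hyperplanes $\kappa={\rm const}$ or
$z_\alpha\in\Z$, with $\alpha$ a positive real root. We show that the second kind
does not occur.

Given $\alpha$, choose $u\in W$ and $i$ with $u\alpha=\alpha_i$. For $j>0$ we have
$b_{\nu+j\alpha}=0$, hence $b_{u\nu+j\alpha_i}=0$ by eq.(\ref{cov}). So $u\nu$ is the
highest shift on its line. By Proposition \ref{alg}(b), $b_{u\nu}$ has no pole along
$z_{\alpha_i}\in\Z$. The product in eq.(\ref{cov}) does not involve $\alpha$, because
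$u\alpha>0$. Therefore $b_\nu$ has no pole along $z_\alpha\in\Z$.

Take $\lambda$ generic and $\zeta=\sum_{a=1}^N\zeta_a\varepsilon_a$ with distinct
$\zeta_a$. On the line $\lambda+\tau\zeta$ the level $\kappa$ is constant, so $b_\nu$
is a polynomial in $\tau$. On the other hand, every term of eq.(\ref{path}) and of
eq.(\ref{hook}) is a constant divided by a product of affine functions of $\tau$. For
$\nu\ne\Lambda_k$, one of these is not constant: the first factor of $j_I$, or the
factor of a hook $(b,b+1)$. So $b_\nu\to0$ as $\tau\to\infty$, and $b_\nu=0$. This
contradiction proves Theorem \ref{thm3}.

\section{Conclusion.}

The dual equations of the Toda chain are now explicit for every dominant weight,
in finite, affine and indefinite type.

If $S$ is split into its $N$ residue classes, it becomes an $N$-tuple of charged
Young diagrams. The factors $y_b-y_a$ then take the arm--leg form familiar from
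Nekrasov's partition function, with parameters $(-\kappa,\kappa+1)$. So
eq.(\ref{hook}) has the form of the blow-up relations of \cite{Ne,JN}, for the pure
gauge theory and all $N$. We have not used this interpretation.

Two points are not settled here. In infinite type, eq.(\ref{dual}) is always an
identity of formal series, but we prove its convergence only in the domains of
Proposition \ref{conv}. For the closed chain these exclude real $\kappa$. Also, the
coefficients are singular at $\kappa=0$, and we make no claim about the stationary limit.

\section{Appendix.}

We keep the notation $z,s,\O,\R_i$ of Section \ref{weyl}.

\begin{proposition}\label{alg}
(a) Let $X_\sigma$ be finitely many difference operators, and $G_\sigma$ a family of
units of $\O$ which is permuted by $s$. If $\sum G_\sigma^jX_\sigma\in\R_i$ for all
$j\ge0$, then $\sum G_\sigma^{-1}X_\sigma\in\R_i$.

(b) Let $D=\sum a_\nu T_\nu\in\R_i$ have its shifts in one line, and let $\nu$ be the
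highest one. Then $m=(\nu,\alpha_i^\vee)\ge0$ and $(z)_m\,a_\nu\in\O$.
\end{proposition}

\proof (a) The polynomial $p(x)=\prod_\sigma(x-G_\sigma)$ is in $\O^s[x]$, and $p(0)$
is a unit of $\O^s$. So $(p(0)-p(x))/(x\,p(0))$ is in $\O^s[x]$. Its value at
$G_\sigma$ is $G_\sigma^{-1}$.

(b) By symmetry, the shifts $\nu'$ have
$m'=(\nu',\alpha_i^\vee)\in\{m,m-2,\dots,-m\}$. Applying $D$ to the functions
$z^{2j}$ shows that $\sum a_{\nu'}\,p((z+m')^2)\in\O$ for every $p\in\O[x]$. Take
$p(x)=\prod_{m'<m}(x-(z+m')^2)$, the product running over the above set. Only the
term $\nu'=\nu$ survives, and $p((z+m)^2)$ is a non-zero constant times $(z)_m$.
\qed

\begin{proposition}\label{conv}
Let $\omega$ be dominant. All the series in eq.(\ref{dual}) converge absolutely,
locally uniformly in $q\in\h$, and the equality holds between functions, in each of
the following cases.

(i) The type is arbitrary, and the ${\rm Im}\,(\lambda,\alpha_i)$ are all positive
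or all negative.

(ii) The type is affine with null root $\delta$, $(\lambda,\delta)$ is not real, and
$z_\alpha\notin\Z$ for all real roots.
\end{proposition}

\proof Let $\nu$ be a weight of $L(\omega)$, $\theta=\omega-\nu$ and $n=|\theta|$. The
letters $c,C$ denote positive constants independent of $\nu$, $\beta$ and $k$. It is
enough to show that
\begin{equation}
\sum_{|\beta|=k}|J_\beta(\lambda')|\le\frac{C^{n+k+1}}{k!}\qquad
\hbox{for }\lambda'=\lambda\hbox{ and }\lambda'=\pm(\lambda+\nu).
\label{est}
\end{equation}
Indeed eq.(\ref{ct}) then gives $|c_{\omega,\nu}|\le C^{n+1}/n!$. The series
$\Phi_{\lambda+\nu}$ is bounded absolutely by $C^{n+1}$ on compact sets, and the
number of weights of depth $n$ is polynomial in $n$. So the double series may be
rearranged.

In case (i), $|d_{\lambda'}(\beta)|\ge|{\rm Im}\,(\lambda,\beta)|\ge c|\beta|$, and
eq.(\ref{est}) follows from eq.(\ref{jI}).

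Consider case (ii). Its conditions define an open set $\mathcal U$, stable under
$\lambda\to\pm(\lambda+\nu)$. The coefficients of all dual operators with dominant
weight are holomorphic on $\mathcal U$, by Theorem \ref{thm2}(b). Choose $\rho$ with
all $(\rho,\alpha_i^\vee)=1$. By eq.(\ref{ct}), $c_{m\rho,m\rho-\beta}\to J_\beta$ as
$m\to\infty$, locally uniformly off finitely many hyperplanes. By Cauchy's formula,
$J_\beta$ is holomorphic on $\mathcal U$.

Choose $\zeta$ with all $(\zeta,\alpha_i)=1$. By the maximum principle, it is enough to
bound each $J_\beta$ after replacing $\lambda$ by $\lambda+\tau\zeta$, on one small
circle $|\tau|=R$. This changes $d_{\lambda'}(\beta)$ by $\mp\tau|\beta|$. By the
Borel--Cantelli lemma, for almost every $R$ we have on the circle
$$
|d_{\lambda'}(\beta)|\ge c\,(n+|\beta|)^{-2r-1}\qquad\hbox{for all $\nu$ and }\beta\ne0 .
$$

For large $\beta$ there is a better bound. Write $\|\beta\|^2=(\beta,\beta)$, which is
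positive semi-definite on the span of the roots, with kernel $\mathbb R\delta$. The
inequality $(\nu,\nu)\le(\omega,\omega)$ \cite[Prop.~11.4]{Kac} gives
$\|\theta\|^2\le Cn$. Also
$$
(\lambda,\beta)=(\lambda,\delta)\,|\beta|/|\delta|+O(\|\beta\|).
$$
So there is $\eta>0$ such that $|{\rm Im}\,d_{\lambda'}(\beta)|\ge c|\beta|$ whenever
$\|\beta\|\le\eta|\beta|$. If instead $\|\beta\|>\eta|\beta|$, then
$$
{\rm Re}\,d_{\lambda'}(\beta)\ge\tfrac12\|\beta\|^2-C|\beta|-C\sqrt n\,\|\beta\| .
$$
In both cases $|d_{\lambda'}(\beta)|\ge c|\beta|$ as soon as $|\beta|\ge C\sqrt{n+1}$.
Using the weaker bound only for the first $C\sqrt{n+1}$ factors of $j_I$, we get for
a word of length $k$
$$
|j_I(\lambda')|\le e^{C\sqrt{n+1}\,\log(n+2)}\,\frac{C^k}{k!} .
$$
There are $r^k$ such words, and eq.(\ref{est}) follows. \qed

\end{document}
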